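\documentclass[12pt]{article}
\usepackage[margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}{Remark}

\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\E}{\mathbb{E}}
\DeclareMathOperator{\dist}{dist}
\newcommand{\pr}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\bf Gaussian Chaos Approximation for High-Dimensional $U$-statistics of Arbitrary Order and Degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Gaussian approximation of high-dimensional $U$-statistics rests on contraction conditions that many degenerate kernels violate. This paper dispenses with them. For cross-fitted $U$-statistics of any fixed order, we approximate the probabilities of all rectangles by those of a Gaussian chaos, with an error that is polylogarithmic in the dimension. Only a Lindeberg-type condition is needed: the degeneracy, the spectra of the kernels and the dependence between coordinates are arbitrary. The key is a new anti-concentration inequality for maxima of block-multilinear Gaussian polynomials. Cross-fitting is asymptotically free, but it cannot be omitted. For complete degenerate $U$-statistics of order two, we determine, up to a constant factor, the threshold above which the approximation holds for all kernels. We deduce consistency results for the multiplier bootstrap, and show that without cross-fitting it can fail as soon as the dimension is superpolynomial.
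\end{abstract}

\section{Introduction}

Simultaneous inference based on many $U$-statistics requires an approximation of $\pr(W\in A)$, where $W\in\R^p$ collects the statistics, $A$ is a rectangle, and $p$ may far exceed the sample size $n$. \citet{IK25} showed that a Gaussian vector provides one, whichever Hoeffding component dominates, if certain contraction norms of the kernels are small. Their condition suits kernel smoothers with shrinking bandwidths. It fails under the null hypothesis for the maximum mean discrepancy with a fixed bandwidth, for distance covariance and for consistent rank correlations. In these cases each coordinate behaves like a non-Gaussian polynomial in Gaussian variables. We ask whether the high-dimensional theory survives with no contraction condition, once the Gaussian vector is replaced by the corresponding Gaussian chaos $Z$.

For smooth test functions, Lindeberg's method gives a positive answer. To pass to rectangles, one must show that a maximum of $p$ Gaussian polynomials does not concentrate near a point, with a bound logarithmic in $p$. For linear polynomials this is the inequality of \citet{Na03}. For a single polynomial it is the inequality of \citet{CW01}, but a union bound then loses a factor $p$.

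The difficulty is real. Let $G\sim N(0,I_m)$, and let $\Pi_u$ be the projection orthogonal to a unit vector $u$. The centered polynomials $m-1-|\Pi_uG|^2$ share the maximal value $m-1$, and one of them attains it whatever $G$ is. Their maximum over a fine net of directions is therefore almost constant.

Our main result is that cross-fitting removes this obstruction for all kernels and all orders. Call $W$ \emph{$K$-fold} if the sample splits into $K$ folds such that no term of $W$ involves two observations from the same fold. Means of multiway clustered arrays have this structure, as do multi-sample $U$-statistics that use one observation from each sample. An ordinary $U$-statistic acquires it when the offending tuples are discarded, at a relative cost $O(1/K)$ in variance. For a $K$-fold statistic of order $r$, Theorem \ref{thm:fold} gives
\[
\sup_A|\pr(W\in A)-\pr(Z\in A)|\le C_rK\delta^{1/(3r+1)}\log^3(np).
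\]
Here $\delta$ measures the largest influence of individual observations and is typically of order $n^{-1/2}$. Weighted $U$-statistics and non-identically distributed data are included.

We also treat complete $U$-statistics. At any order, the approximation can fail only near approximate critical values of the polynomials $Z_j$ (Theorem \ref{thm:complete}). For degenerate kernels of order two, of arbitrary sign, it holds at all thresholds above a constant times $\sqrt{1+\log p/\log(1/\delta)}$ (Corollary \ref{coro:two}). This order is sharp (Theorem \ref{thm:fail}). In particular, the multiplier bootstrap is valid at small significance levels for all such kernels when $p$ is polynomial in $1/\delta$, and this is false for every faster growth.

\paragraph{Related Literature and Technical Contributions:}
For sums, the theory begins with \citet{CCK13}, and rates of order $n^{-1/2}$ up to logarithms are now available without covariance restrictions \citep{CCKK26,LM26}. Non-degenerate $U$-statistics were treated by \citet{Chen18}, homogeneous sums by \citet{Ko23}, and size-dependent kernels by \citet{IK25}. All these results have Gaussian limits. Invariance principles with non-Gaussian limits go back to \citet{Ro79} and \citet{MOO10}, and \citet{HKM12} obtained a polylogarithmic dependence on $p$ in degree one.

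The closest work is \citet{CH26}. For degenerate kernels of order two, they prove an approximation by Gaussian quadratic chaos in the L\'evy sense and study a multiplier bootstrap. They observe that the general anti-concentration bound is too crude in high dimensions, and sharpen it under spectral assumptions. We treat arbitrary order and mixed degeneracy, and Theorem \ref{thm:fold} and Corollary \ref{coro:two} need no spectral assumption. Sample splitting has been used before to force a Gaussian limit for one degenerate statistic \citep{KR24}. Here the non-Gaussian limit is kept.

The main new ingredient is Theorem \ref{thm:anti}. To our knowledge, it is the first anti-concentration inequality with logarithmic dependence on $p$ for maxima of polynomials of arbitrary degree that may be far from Gaussian. Anti-concentration is commonly used to bound the noise sensitivity of polynomial threshold functions. We argue in the opposite direction, starting from the noise sensitivity of polytopes \citep{Le94,KOS08}.

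The other tools adapt known ideas. Replacement in random order follows \citet{DZ20} and \citet{Ko23}. Lemma \ref{lem:mom} is a crude relative of the inequalities of \citet{AL08}. The integration by parts in Lemma \ref{lem:ibp} is in the spirit of \citet{NV09}. The use of two bootstrap copies goes back to \citet{Ho52}.

\paragraph{Organization:}
Section \ref{sec:main} states the approximation results and illustrates them. Section \ref{sec:boot} concerns the bootstrap, and Section \ref{sec:disc} discusses what remains open. Proofs are in the Appendix.

\paragraph{General notation and convention:}
We write $[n]=\{1,\dots,n\}$ and $X_I=(X_i)_{i\in I}$. Hilbert norms are denoted by $|\cdot|$, the maximum norm of a vector by $\|\cdot\|_\infty$, and the $L^m(\pr)$-norm by $\|\cdot\|_m$. A rectangle is a product $A=\prod_jA_j$ of arbitrary intervals, and $\partial A_j$ is the set of finite endpoints of $A_j$. Constants $C,c>0$ are universal, $C_r$ depends only on $r$, and all may change from line to line.

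\section{Main results}\label{sec:main}

\subsection{Notation for $U$-statistics}

Let $X_1,\dots,X_n$ be independent with laws $P_1,\dots,P_n$, and let $p\ge3$. We consider $W=(W_1,\dots,W_p)$ given by its Hoeffding decomposition
\begin{equation}\label{eq:W}
W_j=\sum_{I\subset[n],\,1\le|I|\le r}h_{j,I}(X_I),\qquad \Var[W_j]=1.
\end{equation}
Each $h_{j,I}$ is \emph{degenerate}, meaning that it integrates to zero in each argument. Every standardized weighted $U$-statistic of order at most $r$ has this form, and everything may depend on $n$. We call $W$ \emph{$K$-fold} if there is a partition of $[n]$ into $K$ folds such that $h_{j,I}=0$ whenever $I$ contains two elements of one fold.

Let $(e_{i,a})_a$ be an orthonormal basis of the mean-zero subspace of $L^2(P_i)$, which we may assume separable. Each $h_{j,I}(X_I)$ expands in the products $\prod_{i\in I}e_{i,a_i}(X_i)$. The \emph{Gaussian counterpart} $Z$ of $W$ is obtained by replacing the variables $e_{i,a}(X_i)$ in these expansions by independent standard normal variables $g_{i,a}$. Its law does not depend on the bases, and it has the same covariance matrix as $W$. For $r=1$ it is the usual Gaussian approximation. We write $\nabla Z_j$ for the gradient of $Z_j$ in $g=(g_{i,a})$.

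Put $q:=5+\log(np)$, and let $\delta$ be any number such that
\begin{equation}\label{eq:delta}
\delta\ge\max_{j\in[p]}\max_{I\ne\emptyset}\|v_{j,I}\|_q,\qquad
v_{j,I}:=\Big(\sum_{J\supset I}\E[h_{j,J}(X_J)^2\mid X_I]\Big)^{1/2}.
\end{equation}
Since $\sum_i\E[v_{j,\{i\}}^2]\ge1$, we always have $\delta\ge n^{-1/2}$.

\subsection{Main results}

We begin with the anti-concentration inequality.

\begin{theorem}\label{thm:anti}
Let $G^1,\dots,G^K$ be independent standard Gaussian vectors of arbitrary dimensions, and let $G=(G^1,\dots,G^K)$. Let $F_1,\dots,F_p$ be polynomials of degree at most $r$ with $\Var[F_j(G)]\ge1$. Suppose that each $F_j$ is affine in each block $G^k$ when the other blocks are fixed. Then, for $0<\eps\le1$,
\[
\sup_{y\in\R^p}\pr\Big(\Big|\max_{j\in[p]}\{F_j(G)-y_j\}\Big|\le\eps\Big)
\le C_rK\eps^{1/r}\{\log(p/\eps)\}^{1-\frac1{2r}}.
\]
\end{theorem}

\begin{rmk}[The power of $\eps$]
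For $r=1$ this is Nazarov's inequality up to a factor $\sqrt{1+\log(1/\eps)}$. For $r=2$ the exponent $1/2$ is optimal. Indeed, let
\[
F_a(x,y)=(x-a)(y+a)=\tfrac14(x+y)^2-\{a-\tfrac12(x-y)\}^2,\qquad a\in\sqrt\eps\,\mathbb Z\cap[-1,1].
\]
Then $|\max_aF_a|\le\eps$ whenever $|x+y|\le2\sqrt\eps$ and $|x-y|\le1$.
\end{rmk}

The next theorem is our main approximation result.

\begin{theorem}\label{thm:fold}
If $W$ is $K$-fold, then for every rectangle $A$,
\[
|\pr(W\in A)-\pr(Z\in A)|\le C_rK\delta^{1/(3r+1)}q^3.
\]
\end{theorem}

\begin{rmk}[Two special cases]
A two-way clustered array $f(U_i,V_l,\xi_{il})$, built from independent row, column and cell variables, has a sample mean that is $3$-fold of order three. So Theorem \ref{thm:fold} covers such means under any form of degeneracy. For Rademacher $X_i$, one may take $\delta^2$ to be the maximal influence in the sense of \citet{MOO10}. We then obtain an invariance principle for intersections of $p$ block-multilinear polynomial threshold functions, a higher-degree analogue of \citet{HKM12}.
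\end{rmk}

Every statistic is $n$-fold, but Theorem \ref{thm:fold} is then void. Without folds we have the following bound.

\begin{theorem}\label{thm:complete}
For every $W$ of the form \eqref{eq:W}, every rectangle $A$ and $0<\eta\le1$,
\[
|\pr(W\in A)-\pr(Z\in A)|\le C_r\frac{\delta^{1/4}q^{(3r+1)/2}}{\eta^{3/2}}
+\sum_{j=1}^p\pr\big(|\nabla Z_j|\le\eta,\ \dist(Z_j,\partial A_j)\le1\big).
\]
\end{theorem}

\begin{rmk}[Kernels with small operator norm]
Let $r=2$, and suppose that the quadratic part of each $Z_j$ has operator norm at most $1/(8\sqrt q)$. Then $|\nabla Z_j|$ is $1/(4\sqrt q)$-Lipschitz in $g$ and has second moment at least $1$. By Gaussian concentration, the last sum with $\eta=1/2$ is at most $pe^{-q}\le1/n$, for all rectangles.
\end{rmk}

For degenerate kernels of order two, the last sum can be controlled with no assumption on the spectrum.

\begin{corollary}\label{coro:two}
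Suppose that $h_{j,I}=0$ unless $|I|=2$, and that $\delta<1$. Put
\[
t_*:=8\sqrt{1+\frac{\log p}{\log(1/\delta)}}.
\]
If all finite endpoints of the rectangle $A$ have absolute value at least $t_*$, then
\[
|\pr(W\in A)-\pr(Z\in A)|\le C\delta^{1/16}q^{7/2}.
\]
\end{corollary}

When $\delta$ is polynomially small, $t_*$ is of smaller order than $\sqrt{\log p}$ as $p\to\infty$. It is bounded if $p$ is polynomial in $n$.

\subsection{An illustration: Cross-fitting a symmetric $U$-statistic}

Let the $X_i$ be i.i.d.\ with law $P$, and let $\psi_1,\dots,\psi_p$ be symmetric kernels of order $r$. Let $U_j$ be the average of $\psi_j(X_I)$ over all $I\subset[n]$ with $|I|=r$, and put $\sigma_j^2=\Var[U_j]>0$. Split the sample into $K\ge r$ folds of equal size. Let $U_j^{(K)}$ be the average over those $I$ that meet each fold at most once. It has the same mean as $U_j$.

\begin{proposition}\label{prop:cross}
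Suppose that \eqref{eq:delta} holds for the standardized $U_j$. Then it holds for the standardized $U_j^{(K)}$ with $C_r\delta$ in place of $\delta$. Moreover,
\[
1\le\frac{\Var[U_j^{(K)}]}{\sigma_j^2}\le1+\frac{C_r}{K},\qquad
\Big\|\max_{j\in[p]}\frac{|U_j^{(K)}-U_j|}{\sigma_j}\Big\|_q\le C_rq^r(K^{-1/2}+\delta).
\]
\end{proposition}

Suppose that $\delta$ is smaller than a suitable negative power of $q$. We can then let $K$ grow so that both this bound and that of Theorem \ref{thm:fold} tend to zero. Thus every such vector of $U$-statistics is asymptotically equivalent, in the maximum norm, to one whose law is approximated over all rectangles by its Gaussian counterpart.

To see the size of $\delta$, take $r=2$ and kernels with bandwidth $b\in(0,1]$ whose Hoeffding projections satisfy
\[
|\pi_1\psi_j|\le B,\qquad |\pi_2\psi_j|\le B/b,\qquad
\sup_x\E[\pi_2\psi_j(x,X_1)^2]\le B/b,\qquad \E[(\pi_2\psi_j)^2]\ge1/(Bb).
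\]
Assume that, for each $j$, either $\pi_1\psi_j=0$ or $\E[(\pi_1\psi_j)^2]\ge1/B$. These conditions are typical of estimators of average densities and of kernel goodness-of-fit statistics. Direct substitution in \eqref{eq:delta} allows
\[
\delta=C_B\{n^{-1/2}+(n^2b)^{-1/2}\}.
\]
For fixed $K$, it is therefore enough that $n$ and $n^2b$ exceed a power of $\log(np)$. This is the lower restriction on the bandwidth in \citet{IK25}, with a larger power of the logarithm. Their upper restriction $b\log^{10}p\to0$ has disappeared, and fixed bandwidths are allowed.

\section{Application: Multiplier bootstrap for degenerate $U$-statistics}\label{sec:boot}

Suppose that the functions $h_{j,I}$ are known up to a positive factor depending on $j$. This is the case for degenerate $U$-statistics of any order under a null hypothesis. Let $\zeta_1,\dots,\zeta_n$ be i.i.d.\ and independent of the data, with mean $0$, variance $1$ and $\|\zeta_1\|_m\le\sqrt m$ for all $m\ge2$. Rademacher and standard normal multipliers qualify. Following \citet{DM94}, put
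\[
W_j^*:=\sum_I h_{j,I}(X_I)\prod_{i\in I}\zeta_i.
\]
For deterministic weights $w_j>0$, let $T=\max_jw_j|W_j|$ and $T^*=\max_jw_j|W_j^*|$. As the weights are arbitrary, the variances need not be known. Write $\pr^*$ for probability given the data, and $c^*_\alpha$ for the $(1-\alpha)$-quantile of $T^*$ under $\pr^*$. Limits are taken as $n\to\infty$ with $r$ and $\alpha\in(0,1)$ fixed.

\begin{theorem}[Size control]\label{thm:boot}
We have $\pr(T>c_\alpha^*)\to\alpha$ in each of the following cases.

\noindent(a) $W$ is $K$-fold and $K\delta^{1/(3r+1)}q^4\to0$.

\noindent(b) $W$ is as in Corollary \ref{coro:two}, all $w_j=1$, $\delta^{1/16}q^4\to0$ and $\liminf\pr(\|Z\|_\infty>2t_*)>\alpha$.
\end{theorem}

The last condition in (b) says that the critical value is not too small. If $p\le\delta^{-\kappa}$ for a fixed $\kappa$, then $t_*$ is bounded. By the two-sided tail estimates of \citet{La06}, $\pr(|Z_1|>2t_*)$ is then at least some $\alpha_0(\kappa)>0$. So in polynomial dimension the condition holds for all kernels at all levels $\alpha<\alpha_0(\kappa)$. This does not extend to any faster growth.

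\begin{theorem}[Failure without cross-fitting]\label{thm:fail}
Let $m=m_n\to\infty$ with $m\le n^{1/200}$. There are complete degenerate $U$-statistics of order two, based on i.i.d.\ data, with $p\le(3n)^m$ and $\delta=Cn^{-1/2}$, for which the following holds with standard normal multipliers and $w_j=1$.

\noindent(i) $\pr(T>c_\alpha^*)\to0$ for every $\alpha<1/2$.

\noindent(ii) $\pr(T\le t_n)-\pr(T^*\le t_n)\to1/2$ for some $t_n\sim\sqrt{m/2}$.
\end{theorem}

\begin{rmk}[Sharpness]
In this example $W$ and $W^*$ have the same Gaussian counterpart, and both satisfy \eqref{eq:delta} with $\delta=Cqn^{-1/2}$. By (ii), the chaos approximation fails for at least one of them on the cube $[-t_n,t_n]^p$. Hence the factor $K$ in Theorem \ref{thm:fold} cannot be dropped. Since $t_*\le C\sqrt m$ here, the threshold in Corollary \ref{coro:two} is optimal up to a constant factor. By Theorem \ref{thm:boot}(a), the bootstrap is consistent for the two-fold version of the same statistic.
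\end{rmk}

\section{Conclusion and Discussion}\label{sec:disc}

Contraction conditions make the limit Gaussian, but they are not needed for a high-dimensional limit theory. What has to be excluded is that the maximum settles on a critical value of one of the limiting polynomials. Cross-fitting excludes this at every order.

The results have three limitations. First, we do not claim that the powers of $\delta$ and $q$ are optimal, nor that the exponent $1/r$ in Theorem \ref{thm:anti} is optimal for $r\ge3$. Second, for complete $U$-statistics of order three or more, the last term in Theorem \ref{thm:complete} has to be checked case by case. Third, the approximation allows unknown degeneracy, but the bootstrap needs known Hoeffding components. Some such restriction is unavoidable: already for $p=1$, the law of a two-way clustered mean cannot be estimated uniformly over all forms of degeneracy \citep{Me21}.

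\appendix
\section{Proofs for Section \ref{sec:main}}

We use Gaussian hypercontractivity throughout \citep{Ja97}: a polynomial $F$ of degree at most $r$ in Gaussian variables satisfies $\|F\|_m\le(m-1)^{r/2}\|F\|_2$ for $m\ge2$. By Minkowski's inequality, the same holds for Hilbert-valued polynomials. The proofs of Theorems \ref{thm:fold} and \ref{thm:complete} and Corollary \ref{coro:two} only use $q\ge4+\log(np)$. These results therefore hold with the same $q$ for $2p$ coordinates.

\subsection{Auxiliary results}

The following three results are proved in Appendix \ref{sec:aux}. For a rectangle $A$ whose sides have endpoints $a_j\le b_j$, put $M_A(w)=\max_j\max(w_j-b_j,a_j-w_j)$. Then $\{M_A<0\}\subset A\subset\{M_A\le0\}$. We assume $A\neq\R^p$, as otherwise there is nothing to prove.

\begin{lemma}\label{lem:mom}
Let $Y_1,\dots,Y_n$ be independent, and let $F=\sum_{|I|\le r}h_I(Y_I)$, where the $h_I$ are degenerate with values in a separable Hilbert space and $h_\emptyset$ is constant. Put $v_I=(\sum_{J\supset I}\E[|h_J|^2\mid Y_I])^{1/2}$. Then $\|F\|_q\le C_rq^r\max_I\|v_I\|_q$ for $q\ge2\vee\log n$.
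\end{lemma}

\begin{proposition}\label{prop:replace}
For every rectangle $A$ and $0<\eps\le1$,
\[
|\pr(W\in A)-\pr(Z\in A)|\le C_r\delta\eps^{-3}q^{9r/2+2}+\pr(|M_A(Z)|<3\eps).
\]
\end{proposition}

\begin{lemma}\label{lem:ibp}
Let $F_1,\dots,F_p$ be polynomials in a standard Gaussian vector, let $M=\max_jF_j$, and let $\mathcal L=\Delta-x\cdot\nabla$. Then, for $\eps>0$,
\[
\E\big[|\nabla M|^21_{\{|M|<\eps\}}\big]\le2\eps\E\max_j|\mathcal LF_j|.
\]
\end{lemma}

\subsection{Proof of Theorem \ref{thm:anti}}

Absorb $y_j+\eps$ into $F_j$ and put $M=\max_jF_j$. We have to bound $\pr(-2\eps\le M(G)\le0)$. Let
\[
\ell=\log(p/\eps),\qquad \lambda=9^{-r}/16,\qquad \Lambda=C_1\sqrt\ell,
\]
where $C_1\ge1$ depends only on $r$ and is chosen in Step 3. Define $\tau>0$ by $\lambda\tau^r\Lambda^{1-r}=4\sqrt r\,\eps$. Then
\begin{equation}\label{eq:tau}
\tau\sqrt{\log p}\le C_r\eps^{1/r}\ell^{1-1/(2r)}.
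\end{equation}
We may therefore assume $\tau\sqrt{\log p}\le1/2$. Let $G'$ be an independent copy of $G$. We show that adding $\tau G'$ rarely moves $M$ across zero, although it does so with probability at least $\lambda$ from most points at which $-2\eps\le M\le0$.

\paragraph{Step 1.} We prove that
\begin{equation}\label{eq:cross}
\pr\big(M(G)\le0<M(G+\tau G')\big)\le CK\tau\sqrt{\log p}.
\end{equation}
First let $D=\{x:u_j\cdot x\le b_j\text{ for all }j\}$ be an intersection of at most $p$ half-spaces, with unit normals $u_j$. We use two known facts about standard Gaussian vectors $\xi$ and $\xi''$ with cross-covariance $\rho I$, $0\le\rho\le1$:
\begin{align}
\pr\Big(-t\le\max_j(u_j\cdot\xi-b_j)\le0\Big)&\le Ct\sqrt{\log p}\quad(t>0),\label{eq:naz}\\
\pr(\xi\in D,\ \xi''\notin D)&\le C\sqrt{(1-\rho)\log p}.\label{eq:ns}
\end{align}
The first is Nazarov's inequality \citep{Na03,CCK17}. The second follows from it and the inequality of \citet{Le94}; see \citet{KOS08}.

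Let $\xi'$ be an independent copy of $\xi$, and take $\xi''=(\xi+\tau\xi')/\sqrt{1+\tau^2}$, so that $1-\rho\le\tau^2/2$. Suppose that $\xi''\in D$, that $\sqrt{1+\tau^2}\,\xi''\notin D$ and that $\max_j|u_j\cdot\xi''|\le1/\tau$. Then $-\tau/2\le\max_j(u_j\cdot\xi''-b_j)\le0$. Also,
\[
\pr\Big(\max_j|u_j\cdot\xi''|>1/\tau\Big)\le2pe^{-1/(2\tau^2)}\le2e^{-1/(4\tau^2)}\le C\tau.
\]
With \eqref{eq:naz} and \eqref{eq:ns}, this gives
\begin{equation}\label{eq:poly}
\pr(\xi\in D,\ \xi+\tau\xi'\notin D)\le C\tau\sqrt{\log p}.
\end{equation}

Now add $\tau G'$ to $G$ one block at a time. On the event in \eqref{eq:cross}, $M$ passes from $(-\infty,0]$ to $(0,\infty)$ at some step $k$. Condition on all blocks of $G$ and $G'$ except the $k$-th. As a subset of the $k$-th block, $\{M\le0\}$ is then empty, the whole space, or an intersection of at most $p$ half-spaces. Applying \eqref{eq:poly} and summing over $k$ proves \eqref{eq:cross}.

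\paragraph{Step 2.} Fix $j$ and a point $x$, and let $R=F_j(x+\tau G')-F_j(x)$. No variable appears squared in $F_j$, so
\[
R=\sum_{S\ne\emptyset}\tau^{|S|}\partial_SF_j(x)\prod_{a\in S}G'_a,
\]
where $S$ runs over sets of scalar coordinates. Hence $\E R=0$ and
\[
\|R\|_2^2=\sum_{s=1}^r\tau^{2s}D_{j,s}(x)^2,\qquad D_{j,s}(x)^2:=\sum_{|S|=s}\{\partial_SF_j(x)\}^2.
\]
By H\"older's inequality and hypercontractivity, $\|R\|_1\ge\|R\|_2^3/\|R\|_4^2\ge3^{-r}\|R\|_2$. Since $\E R=0$, we have $\E R_+=\|R\|_1/2$. If $\|R\|_2>0$, the Paley--Zygmund inequality for $R_+$ gives
\begin{equation}\label{eq:up}
\pr(R>\lambda\|R\|_2)\ge\lambda.
\end{equation}

\paragraph{Step 3.} We bound $\|R\|_2$ from below for most $x$. Write $F_j(x)=\sum_Sc_S\prod_{a\in S}x_a$ and $f_k^2=\sum_{|S|=k}c_S^2$, so that $\sum_{k=1}^rf_k^2\ge1$. Choose $s\in[r]$ maximizing $f_s\Lambda^s$. Then
\[
f_s\ge r^{-1/2}\Lambda^{1-s},\qquad f_k\le\Lambda^{s-k}f_s\quad(k>s).
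\]
The vector $(\partial_SF_j(G))_{|S|=s}$ equals $(c_S)_{|S|=s}+\sum_{k>s}V_k$. Here $V_k$ is a vector-valued polynomial of degree $k-s$ with $\|V_k\|_2^2=\binom ksf_k^2$. Hypercontractivity gives
\[
\Big\|\sum_{k>s}V_k\Big\|_{2\ell}\le2^{r/2}f_s\sum_{k>s}\Big(\frac{\sqrt{2\ell}}{\Lambda}\Big)^{k-s}\le\frac{f_s}{2e},
\]
once $C_1$ is large enough. By Markov's inequality, $D_{j,s}(G)\ge f_s/2$ except with probability $e^{-2\ell}$. Take a union bound over $j$, and recall that $\tau\le1\le\Lambda$. We obtain a set $E$ with $\pr(G\notin E)\le\eps$ such that, for all $x\in E$ and all $j$,
\[
\lambda\|R\|_2\ge\frac{\lambda\tau^s\Lambda^{1-s}}{2\sqrt r}\ge\frac{\lambda\tau^r\Lambda^{1-r}}{2\sqrt r}=2\eps.
\]

\paragraph{Step 4.} Let $x\in E$ satisfy $-2\eps\le M(x)\le0$, and choose $j$ with $F_j(x)=M(x)$. By \eqref{eq:up} and Step 3, $\pr(M(x+\tau G')>0)\ge\lambda$. Integrating over $x$ and using \eqref{eq:cross}, we get
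\[
\lambda\{\pr(-2\eps\le M(G)\le0)-\eps\}\le CK\tau\sqrt{\log p}.
\]
The claim follows from \eqref{eq:tau}.\qed

\subsection{Proof of Theorem \ref{thm:fold}}

Let $\eps=(\delta q^{9r/2+2})^{r/(3r+1)}$. Then
\[
\delta\eps^{-3}q^{9r/2+2}=\eps^{1/r}\le\delta^{1/(3r+1)}q^2,
\]
so we may assume $\eps\le1/6$. Since $\delta\ge n^{-1/2}$, we also have $\log(2p/\eps)\le Cq$.

Let $Z^{(N)}$ be the conditional expectation of $Z$ given $(g_{i,a})_{a\le N}$. It converges to $Z$ in $L^2$, and so do the gradients. For large $N$ its coordinates have variance at least $1/4$. Because $W$ is $K$-fold, they are affine in the variables attached to any one fold. Apply Theorem \ref{thm:anti} to the at most $2p$ polynomials that make up $2M_A(Z^{(N)})$, repeating some if there are fewer than three. Letting $N\to\infty$ gives
\[
\pr(|M_A(Z)|<3\eps)\le C_rK\eps^{1/r}q.
\]
Proposition \ref{prop:replace} completes the proof.\qed

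\subsection{Proof of Theorem \ref{thm:complete}}

Let $\eps=\delta^{1/4}\eta^{1/2}q^{r+1/2}$. The claim is trivial unless $\eps\le1/3$. With $Z^{(N)}$ as above, $\|\mathcal LZ_j^{(N)}\|_2\le r$. Hypercontractivity and $p^{1/q}\le e$ give $\E\max_j|\mathcal LZ_j^{(N)}|\le C_rq^{r/2}$.

On the event $|M_A(Z^{(N)})|<3\eps$, the coordinate attaining the maximum lies within distance $1$ of an endpoint of $A$. Almost surely, its gradient has the same norm as that of $M_A(Z^{(N)})$. Split the event according to whether this norm exceeds $\eta$. Lemma \ref{lem:ibp} gives
\[
\pr(|M_A(Z^{(N)})|<3\eps)\le\frac{C_r\eps q^{r/2}}{\eta^2}
+\sum_j\pr\big(|\nabla Z_j^{(N)}|\le\eta,\ \dist(Z_j^{(N)},\partial A_j)\le1\big).
\]
The condition on the left is open and those on the right are closed, so the inequality passes to the limit $N\to\infty$. Insert it into Proposition \ref{prop:replace}. Both $\eps\eta^{-2}q^{r/2}$ and $\delta\eps^{-3}q^{9r/2+2}$ equal $\delta^{1/4}\eta^{-3/2}q^{(3r+1)/2}$.\qed

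\subsection{Proof of Corollary \ref{coro:two}}

After an orthogonal change of variables, $Z_j=\sum_a\lambda_a(g_a^2-1)$ with $\sum_a\lambda_a^2=1/2$, and $|\nabla Z_j|^2=4\sum_a\lambda_a^2g_a^2$. Let $t\ge2$, $m=\lfloor t^2/2\rfloor$ and $0<\kappa\le1$. We claim that
\begin{equation}\label{eq:small}
\pr(|Z_j|\ge t,\ |\nabla Z_j|\le\kappa^2)\le\kappa^m+Ce^{-c/\kappa}.
\end{equation}
Put $H=\{a:|\lambda_a|>\kappa\}$ and $s^2=\sum_{a\notin H}\lambda_a^2$. We use Lemma 1 of \citet{LM00}: for $\beta_a\ge0$ and $x>0$, each of the events
\[
\sum_a\beta_a(g_a^2-1)\le-2|\beta|\sqrt x,\qquad
\sum_a\beta_a(g_a^2-1)\ge2|\beta|\sqrt x+2\|\beta\|_\infty x
\]
has probability at most $e^{-x}$. There are three cases.

If $|H|\ge m$, the event in \eqref{eq:small} forces $|g_a|\le\kappa/2$ for all $a\in H$. This has probability at most $\kappa^m$.

If $s^2>\kappa$, the event forces $\sum_{a\notin H}\lambda_a^2g_a^2\le\kappa^4/4\le s^2/2$. Since $\sum_{a\notin H}\lambda_a^4\le\kappa^2s^2$, this has probability at most $e^{-s^2/(16\kappa^2)}\le e^{-1/(16\kappa)}$.

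If $|H|<m$ and $s^2\le\kappa$, then on the event
\[
\Big|\sum_{a\in H}\lambda_a(g_a^2-1)\Big|\le\frac{|\nabla Z_j|^2}{4\kappa}+\sqrt{\frac m2}\le\frac14+\frac t2.
\]
Hence $|\sum_{a\notin H}\lambda_a(g_a^2-1)|\ge3/4$. Treating positive and negative $\lambda_a$ separately bounds the probability by $Ce^{-c/\kappa}$. This proves \eqref{eq:small}.

Now apply Theorem \ref{thm:complete} with $\eta=\kappa^2$ and $\kappa=\delta^{1/16}$. Its first term is $C\kappa q^{7/2}$, so we may assume that $\kappa\log p$ is less than a small universal constant. Then $pe^{-c/\kappa}\le C\kappa$. With $t=t_*-1$ we have $m\ge1+16\log p/\log(1/\delta)$, so $p\kappa^m\le\kappa$. By \eqref{eq:small}, the second term is at most $C\kappa$.\qed

\subsection{Proof of Proposition \ref{prop:cross}}

For $|I|=s$, the Hoeffding component of $U_j$ at $I$ is $\binom rs\binom ns^{-1}\pi_s\psi_j(X_I)$. Exactly $N_s=\binom Ks(n/K)^s$ sets of size $s$ meet each fold at most once. By symmetry, the component of $U_j^{(K)}$ vanishes outside these sets. On them it equals that of $U_j$ multiplied by
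\[
\kappa_s=\frac{\binom ns}{N_s}=\prod_{i<s}\frac{1-i/n}{1-i/K}\in[1,1+C_r/K].
\]
So the variance of the part of order $s$ is multiplied by $\kappa_s$ in $U_j^{(K)}$, and by $\kappa_s-1$ in $U_j^{(K)}-U_j$. The first two claims follow. For the last one, apply Lemma \ref{lem:mom} to $(U_j^{(K)}-U_j)/\sigma_j$. Here $v_\emptyset\le C_rK^{-1/2}$, and $\|v_I\|_q\le C_r\delta$ for $I\neq\emptyset$. Taking the maximum over $j$ costs a factor $p^{1/q}\le e$.\qed

\section{Proofs for Section \ref{sec:boot}}

\subsection{Proof of Theorem \ref{thm:boot}}

Let $W^{**}$ be built from an independent copy $\zeta'$ of $\zeta$. The vector $(W^*,W^{**})$ has the form \eqref{eq:W} in the independent variables $(X_i,\zeta_i,\zeta'_i)$. It has the same order and folds as $W$, and satisfies \eqref{eq:delta} with $q^{r/2}\delta$ in place of $\delta$. The functions $\zeta_ie_{i,a}(X_i)$ and $\zeta_i'e_{i,a}(X_i)$ are jointly orthonormal. Hence its Gaussian counterpart consists of two independent copies of $Z$. In case (b), the threshold of Corollary \ref{coro:two} for this vector is at most $2t_*$ for large $n$.

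Let $A_t=\{x:\max_jw_j|x_j|\le t\}$ and $H(t)=\pr(Z\in A_t)$. The function $H$ is continuous, because non-constant Gaussian polynomials have no atoms. Apply Theorem \ref{thm:fold} in case (a), or Corollary \ref{coro:two} in case (b), to $W$ on $A_t$ and to $(W^*,W^{**})$ on $A_t\times\R^p$ and $A_t\times A_t$. Uniformly in $t$, with $t\ge2t_*$ in case (b), we obtain
\begin{gather*}
\pr(T\le t)=H(t)+o(1),\qquad
\E[\pr^*(T^*\le t)]=H(t)+o(1),\\
\E[\pr^*(T^*\le t)^2]=H(t)^2+o(1).
\end{gather*}
Thus $\pr^*(T^*\le t)-H(t)\to0$ in $L^2$, uniformly in such $t$.

Fix a small $\gamma>0$ and choose $c_\pm$ with $H(c_\pm)=1-\alpha\pm\gamma$. In case (b), both exceed $2t_*$ for large $n$. Then $c_-\le c_\alpha^*\le c_+$ with probability tending to one. Hence $|\pr(T>c_\alpha^*)-\alpha|\le\gamma+o(1)$, and $\gamma$ is arbitrary.\qed

\subsection{Proof of Theorem \ref{thm:fail}}

Let $X_i$ be uniform on the $2m$ points $\pm\sqrt m\,\mathbf e_a$, where $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis of $\R^m$. Then $\E X_i=0$, $\E[X_iX_i^\top]=I_m$ and $|X_i|^2=m$. Let $\mathcal U$ be a $1/n$-net of the unit sphere with $p\le(3n)^m$ points. For $u\in\mathcal U$ put $\Pi_u=I_m-uu^\top$ and
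\[
W_u=-\frac1{ns}\sum_{i\ne l}\Pi_uX_i\cdot\Pi_uX_l,\qquad s^2=\frac{2(m-1)(n-1)}{n}.
\]
These are degenerate $U$-statistics of variance one. We have $v_{u,\{i\}}^2\le4/n$ and $v_{u,\{i,l\}}\le2m/(ns)$, so \eqref{eq:delta} holds with $\delta=Cn^{-1/2}$.

We treat $W$ and $W^*$ together, by letting the $\zeta_i$ be either all equal to $1$ or standard normal. Denote the resulting vector by $W^\zeta$, and put
\[
S=n^{-1/2}\sum_i\zeta_iX_i,\qquad \hat\Sigma=n^{-1}\sum_i\zeta_i^2X_iX_i^\top,\qquad V=n^{-1}\sum_i\zeta_i^2.
\]
Then
\[
sW_u^\zeta=mV-u^\top\hat\Sigma u-|\Pi_uS|^2.
\]
The matrix $\hat\Sigma$ is diagonal, and $\E(\hat\Sigma_{aa}-1)^4\le Cm^2/n^2$. Hence $\|\hat\Sigma-I_m\|_{\rm op}=O_\pr(m^{3/4}/\sqrt n)$. The variable $|S|^2-mV$ is centered with variance at most $2m$. Finally, $\min_u|\Pi_uS|^2\le|S|^2/n^2$ by the choice of the net. It follows that
\[
\max_usW_u^\zeta=mV-1+o_\pr(m/\sqrt n),\qquad \min_usW_u^\zeta\ge-O_\pr(\sqrt m).
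\]
As $m\to\infty$ and $V\to1$ in probability, we conclude that
\[
\frac{\sqrt n}{m}\big\{s\|W^\zeta\|_\infty-(m-1)\big\}=\sqrt n(V-1)+o_\pr(1).
\]
For $T$, the right-hand side tends to $0$ in probability. For $T^*$, it converges in law to $N(0,2)$. Since $V$ is independent of the data, the latter also holds conditionally on the data, in probability. So the correspondingly rescaled $c_\alpha^*$ converges to a positive constant when $\alpha<1/2$, which gives (i). For (ii), take $t_n=(m-1+\gamma_nm/\sqrt n)/s$ with $\gamma_n\downarrow0$ slowly enough.\qed

\section{Proofs of auxiliary results}\label{sec:aux}

\subsection{Proof of Lemma \ref{lem:mom}}

We use induction on $r$, the case $r=0$ being trivial. The variables $d_i=\sum_{I:\max I=i}h_I$ are martingale differences. By \citet[Theorem 4.1]{Pi94},
\[
\|F\|_q\le|h_\emptyset|+C\sqrt q\,\Big\|\Big(\sum_i\E[|d_i|^2\mid Y_{[i-1]}]\Big)^{1/2}\Big\|_q+Cq\Big\|\max_i|d_i|\Big\|_q.
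\]
The square function is the norm of $(d_i(Y_{[i-1]},\cdot))_{i\le n}$ in a direct sum of $L^2$-spaces. This is a Hilbert-valued statistic of order at most $r-1$, with kernels $(h_{J\cup\{i\}}(Y_J,\cdot)1_{\{i>\max J\}})_{i\le n}$. Its quantities $v_I$ are at most those of $F$, so the induction hypothesis bounds the second term.

Given $Y_i$, the variable $d_i$ is a statistic of order at most $r-1$ whose quantities $v_I$ are at most $v_{I\cup\{i\}}$. Applying the induction hypothesis conditionally gives
\[
\E\max_i|d_i|^q\le(C_{r-1}q^{r-1})^q\sum_{1\le|I|\le r}\E[v_I^q].
\]
There are at most $(2n)^r$ terms, and $(2n)^{r/q}\le(2e)^r$. This bounds the third term.\qed

\subsection{Proof of Proposition \ref{prop:replace}}

We may assume $\delta\le1$. Replacing $W$ by $(W,-W)$, we may write $M_A(w)=\max_j(w_j-y_j)$, with at most $2p$ coordinates. Let $\beta=\eps^{-1}\log(2p)$ and $t\in\R$. By \citet[Appendix A]{CCK13}, there is a smooth function $f$ with $1_{\{M_A\le t\}}\le f\le1_{\{M_A<t+2\eps\}}$, and there are functions $\Gamma_{jkl}\ge0$ such that
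\begin{equation}\label{eq:smooth}
|\partial_{jkl}f(w+w')|\le C\Gamma_{jkl}(w)\ \text{ if }\beta\|w'\|_\infty\le1,\qquad
\sum_{j,k,l}\Gamma_{jkl}(w)\le C\eps^{-3}q^2.
\end{equation}
It suffices to prove
\begin{equation}\label{eq:lind}
|\E f(W)-\E f(Z)|\le C_r\delta\eps^{-3}q^{9r/2+2}.
\end{equation}
Indeed, $t=0$ then gives the required upper bound for $\pr(W\in A)$, and $t=-3\eps$ gives the lower bound.

\paragraph{Step 1.} Let $g_i=(g_{i,a})_a$, and let $\upsilon_i$ be uniform on $[0,1]$, with all $X_i$, $g_i$ and $\upsilon_i$ independent. Put $Y_i=(\upsilon_i,X_i,g_i)$. Define $W^\theta$ by replacing $e_{i,a}(X_i)$ with $g_{i,a}$ for those $i$ with $\upsilon_i\le\theta$. Then $W^0=W$ and $W^1=Z$ almost surely.

Let $V_i$ be the sum of the terms of $W^\theta$ that do not involve $i$. Let $\Delta_i^0$ and $\Delta_i^1$ be the sums of the remaining terms, computed with $X_i$ and with $g_i$ respectively. The expectation $\E f(W^\theta)$ is affine in each of the $n$ replacement probabilities, so
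\[
\frac{d}{d\theta}\E f(W^\theta)=\sum_i\E[f(V_i+\Delta_i^1)-f(V_i+\Delta_i^0)].
\]
Given $(Y_l)_{l\ne i}$, the vectors $\Delta_i^0$ and $\Delta_i^1$ are centered and have the same covariance matrix. In a Taylor expansion around $V_i$, only the third-order remainders therefore survive. Put
\[
D=\max_{i,j,b}|\Delta_{ij}^b|,\qquad S^2=\max_{j,b}\sum_i(\Delta_{ij}^b)^2.
\]
Every point at which a third derivative is evaluated lies within $2D$ of $W^\theta$ in the maximum norm. When $2\beta D\le1$, we bound all these derivatives by $C\Gamma_{jkl}(W^\theta)$ and use $\sum_i|\Delta^b_{ij}\Delta^b_{ik}\Delta^b_{il}|\le DS^2$. Otherwise we apply \eqref{eq:smooth} with $w'=0$ to each term. This gives
\begin{equation}\label{eq:deriv}
\Big|\frac{d}{d\theta}\E f(W^\theta)\Big|\le C\eps^{-3}q^2\big\{\E[DS^2]+n\E[D^31_{\{2\beta D>1\}}]\big\}.
\end{equation}

\paragraph{Step 2.} We prove that
\begin{equation}\label{eq:DS}
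\|D\|_q\le C_rq^{3r/2}\delta,\qquad \|S\|_q\le C_rq^{3r/2}.
\end{equation}
Let $H_{j,J}(Y_J)$ be the vector of the $2^{|J|}$ versions of $h_{j,J}$, in which each argument is either kept or replaced. Put $\bar v_I^2=\sum_{J\supset I}\E[|H_{j,J}|^2\mid Y_I]$. Replacing an argument that is integrated out does not change a second moment. Hence $\bar v_\emptyset\le2^{r/2}$, and $\bar v_I^2\le2^r\sum_{I'\subset I}v_{I,I'}^2$. Here $v_{I,I'}$ is the norm of the Hilbert-valued function $(h_{j,J}(X_I,\cdot))_{J\supset I}$ after the arguments in $I'$ have been replaced. For $I\neq\emptyset$, hypercontractivity given $X_{I\setminus I'}$ and Jensen's inequality give
\[
\|v_{I,I'}\|_q\le q^{r/2}\big\|\E[v_{j,I}^2\mid X_{I\setminus I'}]^{1/2}\big\|_q\le q^{r/2}\delta.
\]
Thus $\|\bar v_I\|_q\le C_rq^{r/2}\delta$ for $I\ne\emptyset$.

Both $\Delta_{ij}^b$ and the $\R^n$-valued variable $(\Delta_{ij}^b)_{i\le n}$ are sums of degenerate kernels in $Y_1,\dots,Y_n$. The kernels of the first vanish unless $i\in J$, and are bounded by $|H_{j,J}|$. So its quantities $v_I$ satisfy $\|v_I\|_q\le\|\bar v_{I\cup\{i\}}\|_q$. The kernels of the second are bounded in norm by $\sqrt r|H_{j,J}|$. Lemma \ref{lem:mom} and $(4np)^{1/q}\le e$ now give \eqref{eq:DS}.

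\paragraph{Step 3.} If $2\beta\|D\|_q>1/e$, then $\delta q^{3r/2+1}/\eps$ is bounded below by \eqref{eq:DS}, and \eqref{eq:lind} is trivial. Otherwise, since $q-3\ge\log n$,
\[
n\E[D^31_{\{2\beta D>1\}}]\le n(2\beta\|D\|_q)^{q-3}\|D\|_q^3\le\|D\|_q^3.
\]
Also, $\E[DS^2]\le\|D\|_q\|S\|_q^2$. Insert \eqref{eq:DS} into \eqref{eq:deriv} and integrate over $\theta$ to obtain \eqref{eq:lind}.\qed

\subsection{Proof of Lemma \ref{lem:ibp}}

We may assume that the $F_j$ are distinct, so that ties have probability zero. Let $M_\beta=\beta^{-1}\log\sum_je^{\beta F_j}$ and $\omega_j=e^{\beta(F_j-M_\beta)}$. The $\omega_j$ sum to one, so Jensen's inequality gives
\[
\mathcal LM_\beta=\sum_j\omega_j\mathcal LF_j+\beta\Big(\sum_j\omega_j|\nabla F_j|^2-\Big|\sum_j\omega_j\nabla F_j\Big|^2\Big)\ge-\max_j|\mathcal LF_j|.
\]
Let $\phi(t)=\min\{(t+\eps)_+,2\eps\}$. By Gaussian integration by parts,
\[
\E\big[|\nabla M_\beta|^21_{\{|M_\beta|<\eps\}}\big]=-\E[\phi(M_\beta)\mathcal LM_\beta]\le2\eps\E\max_j|\mathcal LF_j|.
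\]
As $\beta\to\infty$, $M_\beta\to M$ and $\nabla M_\beta\to\nabla M$ almost surely. Fatou's lemma completes the proof.\qed

\end{document}
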